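# Universal loss of regularity in transport equations: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crippa, Elgindi, Iyer and Mazzucato proved that every non-constant $H^1_{\rm loc}(\mathbb R^d)$ datum instantly leaves $H^1_{\rm loc}$ under some divergence-free field that lies in $W^{r,p}$ for all $r<1+d/p$. They asked whether one field can do this for all data. We first strengthen their theorem: with the same regularity of the field, every non-constant datum can be made to lose all Sobolev regularity of positive order. We then answer their question with a sharp threshold. A single field that lies in $W^{r,p}$ for all $r<1+\kappa/p$ can make every non-constant $H^1_{\rm loc}$ datum leave $H^1_{\rm loc}$ if and only if $\kappa\le\min(2,d-1)$. For $W^{s,q}$ data with $0<s\le 1$, the threshold is $\min(sq,d-1)$.

## 1. Introduction

Let $d\ge2$, and consider the transport equation on $\mathbb R^d$:
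$$\partial_t\rho+v\cdot\nabla\rho=0,\qquad \rho(0)=\bar\rho,\qquad \operatorname{div}v=0 .$$
All our fields are locally integrable in time with values in some $W^{1,p}(\mathbb R^d)$. By DiPerna and Lions [DL], such a field has a unique measure-preserving flow $X_t$. *The solution* means $\rho(t)=\bar\rho\circ X_t^{-1}$. For bounded data it is the unique bounded weak solution. For the fields we construct and $L^2_{\rm loc}$ data, it is also the unique weak solution in $L^\infty_{\rm loc}L^2_{\rm loc}$. "Constant" always means constant almost everywhere.

For $\kappa\ge0$, let $\mathcal V_\kappa$ be the set of bounded divergence-free fields such that
$$v\in L^\infty([0,\infty);W^{r,p}(\mathbb R^d))\quad\text{for all } p\in[1,\infty) \text{ and } r\ge 0 \text{ with } r\le1\text{ or } r<1+\kappa/p .$$
These classes decrease as $\kappa$ increases. For $\kappa>d$ they consist of Lipschitz fields.

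### Previous results

Alberti, Crippa and Mazzucato [ACM] constructed one field in $\mathcal V_0$ and one smooth datum for which $\rho(t)\notin H^\sigma$ for all $t,\sigma>0$. For fields in $W^{r,p}$ with $1<r<1+d/p$, they obtained a partial loss for a particular datum. Jabin [J] constructed Sobolev fields with non-Sobolev flows. Ghisi and Gobbino [GG] showed that the total loss in [ACM] is Baire generic. Logarithmic regularity, in contrast, is propagated [CDL, BN, BCDJ].

The best result I know for arbitrary data is the following; see also the survey [CCIM].

> **Theorem** (Crippa, Elgindi, Iyer, Mazzucato [CEIM]). For every non-constant $\bar\rho\in H^1_{\rm loc}$ there is a compactly supported $v\in\mathcal V_d$, depending on $\bar\rho$ and smooth away from one point of $\mathbb R^d$, such that $\rho(t)\notin H^1_{\rm loc}$ for all $t>0$.

That paper does not obtain loss of $H^\sigma$ regularity for $\sigma<1$. It also poses the open question of whether a single field can work for (almost) all data.

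### New results

**Theorem A (total loss for each datum).** *Let $\bar\rho\in L^1_{\rm loc}(\mathbb R^d)$ be non-constant. There is a continuous, compactly supported $v\in\mathcal V_d$, smooth away from one space-time point $(0,x_0)$, such that*
$$\rho(t)\notin W^{\sigma,1}_{\rm loc}(\mathbb R^d)\qquad\text{for all }t>0\text{ and all }\sigma>0 .$$

In particular $\rho(t)$ lies in no $H^\sigma_{\rm loc}$ with $\sigma>0$. Thus Theorem A contains the theorem of [CEIM] and upgrades the total loss of [ACM] from $\mathcal V_0$ to $\mathcal V_d$.

From now on $0<s\le1$ and $1\le q<\infty$.

**Theorem B (one field for all data).**

(a) *For each $\kappa\in[0,d-1]$ there is a continuous $v\in\mathcal V_\kappa$ with the following property. Suppose that a solution satisfies $\rho(t_1)\in W^{s,q}_{\rm loc}(\mathbb R^d)$ for some $t_1\ge0$ and some $s,q$ with $sq\ge\kappa$. Then*
$$\rho(t_2)\notin W^{\sigma,1}(B)$$
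*for every $t_2\ne t_1$, every $\sigma>0$, and every ball $B$ on which $\rho(t_2)$ is not constant.*

(b) *There is a continuous $v\in\mathcal V_d$ for which the same conclusion holds whenever $\rho(t_1)\in C^1(\mathbb R^d)$.*

For example, take $\kappa=0$. Then $v$ is bounded in every $W^{1,p}$ with $p<\infty$, and each non-constant solution has positive Sobolev regularity at no more than one time.

**Theorem C (some data always survive).** *Let $T<\infty$, $r>1$, $1\le p<\infty$, and put $\gamma=(r-1)p$. Let $v\in L^1([0,T];W^{r,p}(\mathbb R^d))$ be divergence free, and let $B$ be a ball.*

(a) *There is a non-zero bounded $\bar\rho$ supported in $B$ such that $\sup_{t\le T}\|\rho(t)\|_{W^{s,q}}<\infty$ whenever $sq<\gamma$.*

(b) *If $\gamma>d-1$, there is a non-zero $\bar\rho$ supported in $B$ such that $\sup_{t\le T}\|\rho(t)\|_{W^{1,\infty}}<\infty$.*

Call $v$ *universal* for a function space if every non-constant datum in that space gives a solution that is outside the space at all positive times.

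**Corollary D.** *The class $\mathcal V_\kappa$ contains a universal field for $W^{s,q}_{\rm loc}$ if and only if*
$$\kappa\le\min(sq,\,d-1).$$

*Proof.* Sufficiency follows from Theorem B(a). If $\kappa>\min(sq,d-1)$, choose $r,p$ with $\min(sq,d-1)<(r-1)p<\kappa$ and apply Theorem C. ∎

For $H^1_{\rm loc}$, universal fields therefore exist in $\mathcal V_1$ when $d=2$ and in $\mathcal V_2$ when $d\ge3$, and these exponents are optimal. In the class $\mathcal V_d$ of [CEIM], no field works for all $H^1$ data. One field in that class does work for almost all of them (Section 4.1). We make no claim about an individual space $W^{r,p}$ with $(r-1)p=\min(sq,d-1)$.

### Method

Mixing inside cubes of side $\delta$ and total volume $\delta^\kappa$ costs $\delta^{1-r+\kappa/p-o(1)}$ in $W^{r,p}$. A solution that is regular both before and after the mixing must be almost constant along chains of these cubes. To conclude that it is constant, we need the cubes to form a connected network, which requires $\kappa\le d-1$. We also need $W^{s,q}$ functions to be controlled by their values on the network, which requires $\kappa\le sq$.

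Several ingredients come from earlier work.

- Superposing rescaled mixers is the strategy of [ACM], where it is also suggested that mixers with better higher-derivative bounds should give a stronger loss.
- Building baker's maps from rotations of rectangles follows Elgindi and Zlatoš [EZ]; see also [YZ].
- The successive conjugations in Section 3 are in the spirit of Anosov and Katok [AK].
- Theorem C uses the idea of Crippa and De Lellis [CDL] of integrating a maximal function along trajectories, here one frequency at a time. It also uses pointwise inequalities of Hajłasz type [H].

## 2. Mixing a family of cubes

A *dyadic number* is a number $\lambda=2^{-j}$ with $j\ge0$ an integer. A *dyadic cube* of side $\lambda$ is a set $\lambda(k+[0,1)^d)$ with $k\in\mathbb Z^d$; its *corner* is $\lambda k$. Two dyadic cubes of the same side are *neighbours* if they are equal or share a face. Let $E_\lambda$ denote averaging over the dyadic cubes of side $\lambda$.

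Put
$$[f]_{s,q}=\sup_{\xi\neq0}|\xi|^{-s}\|f(\cdot+\xi)-f\|_{L^q}.$$
This is finite for $f\in W^{s,q}(\mathbb R^d)$. If such an $f$ has compact support, then also $[f]_{\sigma,1}<\infty$ for $0<\sigma\le s$.

Let $Z$ be a measure-preserving $L$-Lipschitz diffeomorphism with $L\ge1$, and let $F=f\circ Z$. Then
$$\|F-E_\lambda F\|_{L^q}\le C L^{d+1}\lambda^s[f]_{s,q}. \tag{1}$$
Indeed, by Jensen's inequality and a change of variables, the $q$-th power of the left side is at most
$$\lambda^{-d}\iint_{|x-y|\le \sqrt d L\lambda}|f(x)-f(y)|^q\,dx\,dy .$$

Write $\langle a\rangle=\min(1,|a|)$, and let $d_\delta(a,b)=\langle(a-b)/\delta^2\rangle$, which is a metric on $\mathbb R$. For dyadic cubes $Q,Q'$ of side $\delta$, define
$$\mathcal D(F,G;Q,Q')=\operatorname*{avg}_{x\in Q,\ y\in Q'}d_\delta(F(x),G(y)),\qquad \operatorname{osc}(F;Q,Q')=\mathcal D(F,F;Q,Q').$$

The first lemma shows that small oscillations do not accumulate along chains.

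**Lemma 1.** *Let $\mathcal M$ be a family of dyadic cubes of side $\delta$. Suppose that each of them is joined to a fixed $Q_0\in\mathcal M$ by at most $K/\delta$ steps between neighbours in $\mathcal M$. Suppose also that $\operatorname{osc}(F;Q,Q')\le\varepsilon<1/4$ for all neighbours in $\mathcal M$. Then there is $c\in\mathbb R$ such that*
$$\operatorname*{avg}_Q\,\langle F-c\rangle\le2\varepsilon+K\delta\qquad\text{for all }Q\in\mathcal M .$$

*Proof.* Let $c_Q$ be a median of $F$ on $Q$. For each $x\in Q$, at least half of the points $y\in Q$ satisfy $|F(x)-F(y)|\ge|F(x)-c_Q|$. Hence $\operatorname{avg}_Q\langle F-c_Q\rangle\le2\varepsilon$.

Suppose that $c_Q-c_{Q'}\ge\delta^2$ for two neighbours. The pairs $(x,y)$ with $F(x)\ge c_Q$ and $F(y)\le c_{Q'}$ then give $\operatorname{osc}(F;Q,Q')\ge1/4$, a contradiction. So the medians of neighbours differ by less than $\delta^2$. Take $c=c_{Q_0}$. ∎

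A *quarter turn* of an axis-parallel box is the affine map that reads $(x_i,x_j)\mapsto(-x_j,x_i)$, for some $i\ne j$, once the box is rescaled to $(-1,1)^d$. The other coordinates are unchanged.

**Lemma 2.** *For each integer $\nu\ge4$ there is a divergence-free $b\in C_c^\infty((-1,1)^d)$ with $\|b\|_{C^k}\le C_k\nu^{C_k}$ for all $k$, whose time-one map equals a given quarter turn of $(-1,1)^d$ outside a set of measure $C/\nu$.*

*Proof.* Take $(i,j)=(1,2)$ and let $H=(x_1^{2\nu}+x_2^{2\nu})^{1/\nu}$. The planar field $\nabla^\perp H=(-\partial_2H,\partial_1H)$ conserves $H$. Since $H$ is 2-homogeneous, the angular velocity is $2H/(x_1^2+x_2^2)\in[1,2]$. This is a $\pi/2$-periodic function of the angle alone.

Every non-zero point therefore advances by the angle $\pi/2$ in the same time $\tau\le\pi/2$. As $H$ is invariant under the quarter turn, the time-$\tau$ map is exactly the quarter turn.

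Choose a smooth $\chi$ supported in $[\frac1{2\nu},1-\frac1{2\nu}]$, equal to $1$ on $[\frac1\nu,1-\frac1\nu]$, with $|\chi^{(k)}|\le C_k\nu^k$. Set
$$b=\tau\,\chi(H)\prod_{l\ge3}\chi(|x_l|)\;(\nabla^\perp H,0,\dots,0).$$
This field is divergence free. With $u=\max(|x_1|,|x_2|)$ we have $u^2\le H\le2^{1/\nu}u^2$. Hence $b$ is compactly supported in the open cube, and all the cutoffs equal $1$ outside a set of measure $C/\nu$. The cutoffs are constant along trajectories, so the time-one map is as claimed.

On the support of $b$ we have $u^2\ge1/(4\nu)$. Where $|x_2|\le|x_1|$, write $H=x_1^2g(x_2/x_1)$ with $g(y)=(1+y^{2\nu})^{1/\nu}$. We have $|g^{(k)}|\le C_k\nu^k$ on $[-1,1]$. This and the symmetric formula give the derivative bounds. ∎

**Lemma 3.** *Let $\delta\le1/4$ be dyadic, and put $m=(\log_2\delta)^2$ and $E=E_{2^{-m}\delta}$. Let $\mathcal N$ be a finite family of dyadic cubes of side $\delta$, with union $N$, and let $I$ be a bounded open interval. There is a divergence-free $w\in C_c^\infty(I\times\operatorname{int}N)$ with*
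$$\|\nabla^kw\|_{L^\infty}\le C_k|I|^{-1}m^{C_k}\delta^{1-k}\qquad(k\ge0), \tag{2}$$
*whose flow map $\Phi$ across $I$ has the following property. For all $F,G\in L^1(\mathbb R^d)$ and all neighbours $Q,Q'\in\mathcal N$,*
$$\mathcal D(F,G;Q,Q')\le C\left(\frac1m+\frac{|Q\cap\{F\ne G\circ\Phi\}|}{\delta^d}+\frac{\|F-EF\|_{L^1}+\|G-EG\|_{L^1}}{\delta^{d+2}}\right). \tag{3}$$
*The constants depend only on $d$ and $k$.*

*Proof.* We construct a piecewise affine map $\Theta$ and then approximate it by a smooth one.

**Step 1: mixing within each cube.** Identify each cube of $\mathcal N$ with $[0,1)^d$. For $2\le j\le d$, let $\mathsf B_j$ be the baker's map
$$(x_1,x_j)\mapsto\big(2x_1-a,\ (x_j+a)/2\big),\qquad a=\lfloor2x_1\rfloor .$$
It is a composition of two stages of quarter turns. First turn each half $\{\lfloor 2x_1\rfloor=a\}$ by $(x_1,x_j)\mapsto((x_j+a)/2,\,1-2x_1+a)$. Then turn the whole cube by $(x_1,x_j)\mapsto(1-x_j,x_1)$.

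In binary, $\mathsf B_j$ removes the first digit of $x_1$ and puts it in front of the digits of $x_j$. On every cube of $\mathcal N$, let
$$\Gamma=\mathsf B_d^{2m}\circ\dots\circ\mathsf B_2^{2m}.$$
Write $x_1=0.e_1e_2\dots$. Let $\operatorname{head}(x)$ be the list of the first $m$ digits of all $d$ coordinates, and let $\operatorname{tail}(x)=(e_{m+1},e_{m+2},\dots)$.

For $j\ge2$, the first $m$ digits of $(\Gamma x)_j$ are $e_{2m(j-1)},\dots,e_{2m(j-1)-m+1}$. Also $(\Gamma x)_1=0.e_{2m(d-1)+1}e_{2m(d-1)+2}\dots$. Consequently:

- $\operatorname{head}(\Gamma x)$ consists of $dm$ distinct digits of $\operatorname{tail}(x)$;
- $\operatorname{head}(x)$, $\operatorname{head}(\Gamma x)$ and $\operatorname{tail}(\Gamma x)$ use disjoint sets of digits of $x$.

**Step 2: exchange between neighbours.** Consider two distinct neighbours in $\mathcal N$, normalized to be $[0,1)^d$ and its unit translate in direction $i$. Apply a half turn (two quarter turns) to the box
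$$\{3/4\le x_i<5/4,\quad 1/4\le x_l<1/2\ \text{ for } l\ne i\},$$
in a coordinate plane containing direction $i$. This exchanges two dyadic subcubes of side $\delta/4$. The boxes of different pairs are disjoint. Let $S$ perform all these half turns and fix all other points. Put $\Theta=\Gamma\circ S\circ\Gamma$.

Let $Q,Q'\in\mathcal N$ be neighbours. Take $x$ uniformly distributed in $Q$, and put $y=\Gamma x$ and $z=Sy$. Then $\operatorname{head}(y)$ determines which cube contains $z$, and that cube is $Q'$ with probability at least $4^{-d}$.

Moreover, $\operatorname{tail}(z)$ is either $\operatorname{tail}(y)$ or its digitwise complement, and $\operatorname{head}(y)$ determines which. By Step 1, the three lists $\operatorname{head}(x)$, $\operatorname{head}(y)$ and $\operatorname{head}(\Gamma z)$ are therefore independent and uniformly distributed. Hence, for all dyadic cubes $P\subset Q$ and $P'\subset Q'$ of side $2^{-m}\delta$,
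$$\frac{|P\cap\Theta^{-1}P'|}{|Q|}\ge4^{-d}\,\frac{|P|}{|Q|}\,\frac{|P'|}{|Q'|}. \tag{4}$$

Let $\eta$ be the last fraction in (3). We use the triangle inequality, then (4), then the fact that $\Theta$ preserves measure:
$$\begin{aligned}\mathcal D(F,G;Q,Q')&\le\eta+\mathcal D(EF,EG;Q,Q')\\&\le\eta+4^d\operatorname*{avg}_Q d_\delta\big(EF,(EG)\circ\Theta\big)\\&\le(1+4^d)\eta+4^d\operatorname*{avg}_Q d_\delta(F,G\circ\Theta).\end{aligned} \tag{5}$$

**Step 3: smoothing.** The map $\Theta$ consists of $8m(d-1)+2$ stages. Each stage performs quarter turns in disjoint boxes contained in $N$, with sides between $\delta/4$ and $\delta$.

Replace each turn by the affinely rescaled flow of Lemma 2 with $\nu=m^2$. Run the stages in consecutive equal subintervals of $I$, multiplying each field by a smooth bump in time of integral one. This defines $w$, and (2) follows.

At each stage, the smooth and exact maps differ on at most a fraction $C/m^2$ of each cube. The exact stages preserve measure and keep the points of $Q$ inside its at most $2d+1$ neighbours. If $\Phi(x)\neq\Theta(x)$, then the exact orbit of $x$ meets the exceptional set of some stage. Summing over the stages gives
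$$|Q\cap\{\Phi\ne\Theta\}|\le C|Q|/m .$$
Since $d_\delta\le1$, (5) now gives (3). ∎

## 3. Superposition

The construction takes the following inputs:

- numbers $\kappa_n\in(0,d]$ converging to $\kappa$;
- bounded open intervals $I_n\subset(0,\infty)$;
- an infinite set $\Delta$ of dyadic numbers;
- for each $n\ge 1$ and all small $\delta\in\Delta$, a finite family $\mathcal N_{n,\delta}$ of dyadic cubes of side $\delta$, with total volume at most $C_n\delta^{\kappa_n}$.

Start with $X^0_t=\mathrm{id}$ and $\delta_0=1$. Suppose that $X^{n-1}_t$ is the flow of a divergence-free field $v_1+\dots+v_{n-1}\in C_c^\infty((0,\infty)\times\mathbb R^d)$. Let $L_n\ge1$ bound the Lipschitz constants of all the maps $X^{n-1}_t$.

For a number $\delta_n\in\Delta$ to be chosen, put $\mathcal N_n=\mathcal N_{n,\delta_n}$, with union $N_n$. Let $w_n$, $\Phi_n$, $m_n$ be given by Lemma 3 on $I_n$, and let $Y^n_t$ be the flow of $w_n$. Define
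$$v_n(t)=\big(DX^{n-1}_t\,w_n(t)\big)\circ(X^{n-1}_t)^{-1},\qquad X^n_t=X^{n-1}_t\circ Y^n_t .$$
Since $X^{n-1}_t$ preserves measure, $v_n$ is divergence free. By the chain rule, $X^n$ is the flow of $v_1+\dots+v_n$.

Choose $\delta_n$ so small that
$$\|\nabla^kv_n\|_{L^\infty}\le\delta_n^{1-k-\kappa_n/n}\quad(0\le k\le n),\qquad |N_n|\le\delta_n^{\kappa_n(1-1/n)}, \tag{6}$$
and
$$\delta_n\le\min\Big(\frac{\delta_{n-1}}4,\frac1{L_n}\Big),\quad \delta_n^{\kappa_n}\le2^{-n},\quad |N_n|\le2^{-n}\delta_{n-1}^d,\quad L_n\sup_{t,x}|Y^n_t(x)-x|\le2^{-n}. \tag{7}$$
All sufficiently small $\delta_n$ work. This follows from (2), because $X^{n-1}$ is already fixed and $m_n$ is only a power of $\log(1/\delta_n)$. We may therefore impose further smallness conditions on $\delta_n$ that depend on $n$ and $L_n$.

**Proposition 4.** *The field $v=\sum_n v_n$ is continuous and belongs to $\mathcal V_\kappa$. Its flow consists of homeomorphisms $X_t$, the maps $X^n_t$ converge uniformly to $X_t$, and*
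$$X_t=X^n_t\ \text{ outside }\bigcup_{k>n}N_k,\qquad \Big|\bigcup_{k>n}N_k\Big|\le2^{-n}\delta_n^d. \tag{8}$$

*Moreover, let $t_1\ne t_2$, and let $f,g\in L^1$ satisfy $[f]_{\sigma,1}+[g]_{\sigma,1}<\infty$ for some $\sigma\in(0,1]$. Suppose that $f\circ X_{t_1}=g\circ X_{t_2}$ almost everywhere on a set $U$. Then there are $\varepsilon_n\to0$ such that*
$$\operatorname{osc}(f\circ X^{n-1}_{t_1};Q,Q')\le\varepsilon_n \tag{9}$$
*whenever $I_n$ lies between $t_1$ and $t_2$, and $Q,Q'\in\mathcal N_n$ are neighbours contained in $U$.*

*Proof.* **Regularity.** By (6) and (7) the series converges uniformly. The support of $v_n(t)$ has measure at most $|N_n|$. So (6) and interpolation between consecutive integer orders give, for $n\ge r+1$,
$$\sup_t\|v_n(t)\|_{W^{r,p}}\le C_{r,p}\,\delta_n^{\,1-r+\kappa_n(1/p-2/n)} .$$
If $r\le1$, the exponent is eventually at least $\kappa_n/(2p)$. If $r<1+\kappa/p$, it has a positive limit. In both cases the right side is summable by (7). Thus $v\in\mathcal V_\kappa$.

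**The flow.** By (7), both $X^n_t-X^{n-1}_t$ and $(X^n_t)^{-1}-(X^{n-1}_t)^{-1}$ are bounded by $2^{-n}$. Hence $X_t^n$ converges uniformly to a measure-preserving homeomorphism $X_t$. Passing to the limit in the integral form of the ODE shows that $X$ is the flow of $v$. Each $Y^k_t$ fixes the points outside $N_k$, so (7) gives (8).

**The oscillation bound.** Put $F=f\circ X^{n-1}_{t_1}$ and $G=g\circ X^{n-1}_{t_2}$. We will bound the oscillations of both $F$ and $G$, so we may assume $t_1<t_2$.

If $I_n\subset(t_1,t_2)$, then $X^n_{t_1}=X^{n-1}_{t_1}$ and $X^n_{t_2}=X^{n-1}_{t_2}\circ\Phi_n$. By (8), $F=G\circ\Phi_n$ on $U$ outside a set of measure $2^{-n}\delta_n^d$. Now (3), (1) and $L_n\le1/\delta_n$ give
$$\mathcal D(F,G;Q,Q')\le C\Big(m_n^{-1}+2^{-n}+\delta_n^{-2d-3}\,2^{-\sigma m_n}\big([f]_{\sigma,1}+[g]_{\sigma,1}\big)\Big)$$
for all neighbours $Q,Q'\in\mathcal N_n$ contained in $U$. The right side tends to zero because $m_n=(\log_2\delta_n)^2$. Finally, the triangle inequality gives
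$$\begin{aligned}\operatorname{osc}(F;Q,Q')&\le\mathcal D(F,G;Q,Q)+\mathcal D(F,G;Q',Q),\\ \operatorname{osc}(G;Q,Q')&\le\mathcal D(F,G;Q,Q)+\mathcal D(F,G;Q,Q').\end{aligned}$$
This proves (9). ∎

## 4. Loss of regularity

### 4.1. Proof of Theorem A

If $\bar\rho$ lies in no $W^{\sigma,1}_{\rm loc}$ with $\sigma>0$, take $v=0$.

Otherwise choose an integer $R$ such that $\bar\rho$ is not constant on $U=[-R,R)^d$. Then
$$a:=\inf_c\operatorname*{avg}_U\,\langle\bar\rho-c\rangle\ \ge\ \tfrac12\operatorname*{avg}_{x,y\in U}\langle\bar\rho(x)-\bar\rho(y)\rangle>0 .$$
Apply Lemma 1, with $\varepsilon=a/5$, to the family of all dyadic cubes of side $\delta$ in $U$. It shows that for every small $\delta$ there are neighbours $Q_\delta,Q'_\delta\subset U$ with
$$\operatorname{osc}(\bar\rho;Q_\delta,Q'_\delta)>a/5. \tag{10}$$
Choose $\Delta$ so that these cubes converge to a point $x_0$ as $\delta\to0$ in $\Delta$. Apply Section 3 with
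$$\kappa_n=d,\qquad I_n=(2^{-n},2^{1-n}),\qquad \mathcal N_{n,\delta}=\{Q_\delta,Q'_\delta\}.$$

For $t\le2^{1-n}$ we have $X^{n-1}_t=\mathrm{id}$, so $v_n=w_n$. The supports of these fields shrink to $(0,x_0)$. Hence $v\in\mathcal V_d$ is compactly supported and smooth away from that point.

Suppose that $\rho(t)\in W^{\sigma,1}_{\rm loc}$ for some $t,\sigma>0$. Decreasing $\sigma$, we may assume that $\sigma<1$ and $\bar\rho\in W^{\sigma,1}_{\rm loc}$. Take $\chi\in C_c^\infty$ equal to $1$ on $U\cup X_t(U)$. Apply (9) with $t_1=0$, $t_2=t$, $f=\chi\bar\rho$ and $g=\chi\rho(t)$. It gives $\operatorname{osc}(\bar\rho;Q_{\delta_n},Q'_{\delta_n})\to0$, which contradicts (10). ∎

**Remark (almost all data).** Let $v$ be this field for one non-zero $\bar\rho_0\in H^1(\mathbb R^d)$, and let $B$ be an open ball containing its spatial support. Let $\mathcal Z$ be the set of $H^1$ data for which $\rho(1)\in W^{\sigma,1}(B)$ for some $\sigma\in(0,1)$. Since $v$ is smooth for $t>0$, every datum outside $\mathcal Z$ satisfies the conclusion of Theorem A.

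The set $\mathcal Z$ is a linear subspace that does not contain $\bar\rho_0$. By Fatou's lemma it is a countable union of closed sets, so it is meagre. It is also Haar null, since it meets each line parallel to $\bar\rho_0$ at most once.

### 4.2. Proof of Theorem B

Let $(I_n)$ list the bounded open subintervals of $(0,\infty)$ with rational endpoints, each infinitely often. The families of cubes are specified below and do not depend on the solution.

Both parts use the following setup. Suppose that $\rho(t_1)$ has the stated regularity and that $\rho(t_2)\in W^{\sigma,1}(B)$ for an open ball $B$. We must show that $\bar\rho$ is constant on the connected open set $\Omega=X_{t_2}^{-1}(B)$.

Let $U$ be a cube of the form $\prod_i[a_i,a_i+l)$ with dyadic rational vertices, $l\le1$ and $\overline U\subset\Omega$. Put $f=\chi_1\rho(t_1)$ and $g=\chi_2\rho(t_2)$. Here $\chi_1\in C_c^\infty(\mathbb R^d)$, $\chi_2\in C_c^\infty(B)$, and $\chi_i=1$ on $X_{t_i}(\overline U)$. Then
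$$f\circ X_{t_1}=g\circ X_{t_2}=\bar\rho\quad\text{on }U .$$
After decreasing $\sigma$, estimate (9) applies to $F_n:=f\circ X^{n-1}_{t_1}$. Limits below are taken along the infinitely many $n$ for which $I_n$ lies between $t_1$ and $t_2$.

**Part (a), Step 1: the network.** Put $\kappa_n=\kappa n/(n+1)$ if $\kappa>0$, and $\kappa_n=1/(n+1)$ if $\kappa=0$. Then $0<\kappa_n<d-1$. For every pair $(s,q)$ with $sq\ge\kappa$,
$$s-\kappa_n/q\ge n^{-2}\quad\text{for all large }n. \tag{11}$$

Given $\delta$, let $\ell$ be the largest dyadic number not exceeding $\delta^{1-\kappa_n/(d-1)}$. Then $\ell\ge\delta$, and $\ell\to0$ as $\delta\to0$. Let $\mathcal N_{n,\delta}$ consist of the dyadic cubes of side $\delta$ in $[-n,n)^d$ whose corner has at least $d-1$ coordinates in $\ell\mathbb Z$. These cubes form tubes along the edges of the grid of mesh $\ell$.

The tubes occupy the same fraction $\theta$ of each dyadic cube of side $\ell$ in $[-n,n)^d$, and
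$$\delta^{\kappa_n}\le(\delta/\ell)^{d-1}\le\theta\le d(\delta/\ell)^{d-1}\le d\,2^{d-1}\delta^{\kappa_n}.$$
So Section 3 applies and gives $v\in\mathcal V_\kappa$. Write $\ell_n,\theta_n$ for the values at $\delta=\delta_n$. We impose the additional smallness condition
$$L_n^{d+1}\sum_{\lambda\le\ell_n,\ \lambda\text{ dyadic}}\lambda^{1/n^2}\le\frac1n. \tag{12}$$
In particular $\ell_n\to0$.

**Step 2: $F_n$ is almost constant on the network.** Let $\mu_n=\theta_n^{-1}\mathbf 1_{N_n}\,dx$. For large $n$, the cube $U$ lies in $[-n,n)^d$ and is a union of dyadic cubes of side $\ell_n$. On each of these, $\mu_n$ and Lebesgue measure have the same mass.

Every cube of $\mathcal N_n$ in $U$ is joined to the one at the corner of $U$ by at most $d/\delta_n$ steps within $\mathcal N_n$ and within $U$. To see this, first decrease the coordinate that is not in $\ell_n\mathbb Z$, if there is one, and then decrease the others one at a time. By (9) and Lemma 1, there are constants $c_n$ such that, for large $n$,
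$$\int_U\langle F_n-c_n\rangle\,d\mu_n\le2\varepsilon_n+d\delta_n\longrightarrow0. \tag{13}$$

**Step 3: from the network to $U$.** Every dyadic cube $P$ of side $\lambda\le\ell_n$ satisfies
$$\mu_n(P)\le d\,\lambda^{-\kappa_n}|P|. \tag{14}$$
For $\lambda<\delta_n$, this follows from $\theta_n^{-1}\le\delta_n^{-\kappa_n}$. For $\lambda\ge\delta_n$, the cube $P$ contains at most $d\lambda/\delta_n$ cubes of $\mathcal N_n$, so
$$\mu_n(P)/|P|\le d(\delta_n/\lambda)^{d-1}\delta_n^{-\kappa_n}\le d\lambda^{-\kappa_n}.$$

The function $E_\lambda F_n-E_{2\lambda}F_n$ is constant on dyadic cubes of side $\lambda$. By (14) and (1), its $L^q(\mu_n)$ norm is at most $CL_n^{d+1}\lambda^{s-\kappa_n/q}[f]_{s,q}$ for $\lambda<\ell_n$. Also $E_\lambda F_n\to F_n$ in $L^q(\mu_n)$ as $\lambda\to0$, since $\mu_n$ has bounded density. Summing over $\lambda$, and using (1), (11) and (12), we get
$$\|F_n-E_{\ell_n}F_n\|_{L^q(\mu_n)}+\|F_n-E_{\ell_n}F_n\|_{L^q(dx)}\le\frac Cn[f]_{s,q}. \tag{15}$$

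The function $\langle E_{\ell_n}F_n-c_n\rangle$ has the same integral over $U$ with respect to $\mu_n$ and $dx$. Hence (13) and (15) imply
$$\int_U\langle F_n-c_n\rangle\,dx\to0 .$$
By (8), $F_n=\bar\rho$ on $U$ outside a set whose measure tends to zero. Therefore $\iint_{U\times U}\langle\bar\rho(x)-\bar\rho(y)\rangle\,dx\,dy=0$, and $\bar\rho$ is constant on $U$. The interiors of such cubes cover the connected set $\Omega$. This proves (a).

**Part (b).** Take $\kappa_n=d$. For $\delta\le2^{-n}$, let $\mathcal N_{n,\delta}$ consist of the dyadic cubes of side $\delta$ with corner in $2^{-n}\mathbb Z^d\cap[-n,n)^d$. Impose the additional condition $L_n^{d-1}\delta_n\le1/n$. Section 3 gives $v\in\mathcal V_d$.

Suppose that $\bar\rho$ is not constant on $\Omega$. Then $\partial_e\rho(t_1)\ge c>0$ on some open ball $B'\subset X_{t_1}(\Omega)$, for some unit vector $e$. Choose $U$ with $X_{t_1}(\overline U)\subset B'$, and choose $\chi_1=1$ on $B'$.

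For large $n$ there is $Q\in\mathcal N_n$ inside $U$, and $A=X^{n-1}_{t_1}(Q)$ lies in $B'$. The set $A$ has measure $\delta_n^d$ and diameter at most $\sqrt dL_n\delta_n$. Integrating along lines parallel to $e$ gives, for every $a\in\mathbb R$,
$$|A\cap\{|f-a|<\delta_n^2\}|\le C(L_n\delta_n)^{d-1}\delta_n^2/c\le C\delta_n^d/(cn).$$
Thus $\operatorname{osc}(F_n;Q,Q)\ge1-C/(cn)$, which contradicts (9). ∎

## 5. Persistence of regularity: proof of Theorem C

We construct solutions for frequency truncations of $v$, with bounds independent of the truncation, and then pass to the limit. Constants may depend on $d,r,p,B$ and $\|v\|_{L^1W^{r,p}}$.

### Step 1: majorants for each frequency

Let $v=\sum_{j\ge0}u_j$ be an inhomogeneous Littlewood–Paley decomposition. Each $u_j$ is divergence free, has frequencies in $\{|\xi|\le2^{j+1}\}$, and satisfies $\|u_j(t)\|_{L^p}\le C2^{-jr}\|v(t)\|_{W^{r,p}}$. Put
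$$a_j=2^j\,\omega_j*|u_j|,\qquad\omega_j(x)=2^{jd}(1+2^j|x|)^{-d-1}.$$
Then
$$\|a_j(t)\|_{L^p}\le C2^{-j(r-1)}\|v(t)\|_{W^{r,p}},\qquad a_j(t,y)\le(1+2^j|x-y|)^{d+1}a_j(t,x). \tag{16}$$
Since $u_j$ is reproduced by convolution with a Schwartz function at scale $2^{-j}$, we have $2^j|u_j|+|\nabla u_j|\le C_0a_j$. Suppressing $t$, it follows that
$$|u_j(x)-u_j(y)|\le C_0\min\Big\{|x-y|(1+2^j|x-y|)^{d+1}a_j(x),\ \ 2^{-j}\big(a_j(x)+a_j(y)\big)\Big\}. \tag{17}$$

Fix $J$. Until Step 5, $X_t$ denotes the flow of $v^J=\sum_{j\le J}u_j$, which consists of measure-preserving diffeomorphisms. **No constant below depends on $J$.** For $0\le j\le J$ define
$$A_j(x)=(1+j)^2\int_0^Ta_j(t,X_tx)\,dt .$$
Also define
$$\Lambda=\log\max(1,A_0,\dots,A_J),\qquad h(x)=\max\big(\{1\}\cup\{2^j:A_j(x)>1\}\big),$$
$$D(x,y)=\max_{0\le t\le T}|X_tx-X_ty| .$$

By Minkowski's inequality and (16), $\|A_j\|_{L^p}^p\le C(1+j)^{2p}2^{-j\gamma}$. Chebyshev's inequality then gives
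$$|\{\Lambda>M\}|\le Ce^{-pM}\quad(M\ge0),\qquad \int_{\{h>1\}}h^\beta\le C_\beta\quad(0\le\beta<\gamma). \tag{18}$$

We also have
$$|\Lambda(x)-\Lambda(y)|\le(d+1)\big(h(x)+h(y)\big)D(x,y). \tag{19}$$
Indeed, suppose that $\Lambda(x)>\Lambda(y)$. Then $\Lambda(x)=\log A_j(x)$ for some $j$ with $2^j\le h(x)$. By (16), $\Lambda(y)\ge\log A_j(y)\ge\Lambda(x)-(d+1)2^jD(x,y)$.

Let $B'$ be the ball concentric with $B$ of half the radius. Using (18), fix $M\ge0$ independent of $J$ with $|\{\Lambda>M\}|\le|B'|/2$. Define
$$\phi=\min\big(1,(M+1-\Lambda)_+\big).$$
Then $\phi=1$ on at least half of $B'$.

### Step 2: a two-point estimate

**Lemma 5.** *Let $\chi:\mathbb R^d\to[0,1]$ be Lipschitz. For all $x,y\in\mathbb R^d$ and $t_0\in[0,T]$,*
$$|(\chi\phi)(x)-(\chi\phi)(y)|\le C_\chi\big(h(x)+h(y)\big)\,|X_{t_0}x-X_{t_0}y|. \tag{20}$$

*Proof.* If $\phi(x)=\phi(y)=0$, there is nothing to prove. So assume that $x\ne y$ and, by symmetry, that $\phi(x)>0$. Then $A_j(x)\le K:=e^{M+1}$ for all $j\le J$. Put $z(t)=|X_tx-X_ty|$ and $\zeta=z(t_0)$, and define
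$$L=2(1+4C_0K)e^{2C_0K},\qquad \Sigma(\zeta)=\sum_{j\ge0:\ 2^j\zeta\le1}\frac{(1+2^jL\zeta)^{d+1}}{(1+j)^2}.$$
By dominated convergence, $\Sigma(\zeta)\to\pi^2/6$ as $\zeta\to0$. Fix $\zeta_0\in(0,1)$ such that $\Sigma\le2$ on $(0,\zeta_0]$.

If $\zeta>\zeta_0$ or $\zeta h(y)>1$, then (20) holds because its left side is at most $1$.

Otherwise $A_j(y)\le1$ whenever $2^j\zeta>1$, by the definition of $h$. On any interval containing $t_0$ on which $z\le L\zeta$, (17) gives
$$|z'|\le C_0\,z\sum_{2^j\zeta\le1}(1+2^jL\zeta)^{d+1}a_j(t,X_tx)+C_0\,\zeta\sum_{2^j\zeta>1}\big(a_j(t,X_tx)+a_j(t,X_ty)\big),$$
where both sums are restricted to $j\le J$. The time integrals of the two sums are at most $2K$ and $4K$, respectively. Grönwall's inequality, forward and backward from $t_0$, yields
$$z\le(1+4C_0K)e^{2C_0K}\zeta=L\zeta/2$$
on that interval. By continuity this bound holds on all of $[0,T]$. Thus $|x-y|\le D(x,y)\le L\zeta$, and (20) follows from (19). ∎

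### Step 3: approximate solutions for (a)

Take $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ on $B'$. Set $\rho^J(t)=(\chi\phi)\circ X_t^{-1}$ and $h_t=h\circ X_t^{-1}$. Then $\int\rho^J(0)\ge|B'|/2$. Since $0\le\rho^J\le1$, (20) implies
$$|\rho^J(t,x+\xi)-\rho^J(t,x)|\le C|\xi|^s\big(h_t(x+\xi)^s+h_t(x)^s\big).$$
As a function of $x$, the left side vanishes outside a set of measure $2|B|$. Raising to the power $q$, integrating, and using (18), we obtain
$$\sup_{t\le T}\,[\rho^J(t)]_{s,q}\le C_{s,q}\qquad\text{whenever }sq<\gamma. \tag{21}$$

### Step 4: approximate solutions for (b)

Fix $q\in(d-1,\gamma)$. By (20) with $\chi=1$ and $t_0=0$,
$$|\phi(x)-\phi(y)|\le C\big(h(x)+h(y)\big)|x-y| . \tag{22}$$
The function $h$ takes finitely many values, so $\phi$ is Lipschitz. Applying (22) at density points of the level sets of $h$ gives $|\nabla\phi|\le Ch$ almost everywhere.

We first find many spheres on which $\phi$ is positive. Let $\lambda>0$ be less than a quarter of the radius of $B'$. By Fubini's theorem and (18),
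$$\int_{B'}\Big(h(x)^q+\operatorname*{avg}_{B(x,2\lambda)}h^q\Big)dx\le2\int_Bh^q\le C .$$
Hence there is $x_0\in B'$ with $\phi(x_0)=1$ at which the integrand is bounded by a constant independent of $\lambda$ and $J$. By (22), the function $\psi(y)=1-\phi(x_0+\lambda y)$ satisfies $\|\psi\|_{W^{1,q}(B(0,2))}\le C\lambda$.

Since $q>d-1$, Morrey's inequality on spheres and integration in the radius give
$$\int_1^2\max_{|y|=a}|\psi(y)|^q\,da\le C\lambda^q .$$
Fix $\lambda$ small enough, independently of $J$. Then the compact set
$$\mathcal R=\{a\in[\lambda,2\lambda]:\ \phi\ge1/2\text{ on }\partial B(x_0,a)\}$$
has length at least $\lambda/2$. Define
$$\bar\rho^J(x)=\frac{|\mathcal R\cap[\,|x-x_0|,\infty)|}{|\mathcal R|},\qquad\rho^J(t)=\bar\rho^J\circ X_t^{-1}.$$
The datum takes values in $[0,1]$, equals $1$ on $B(x_0,\lambda)$, and is supported in a fixed compact subset of $B$.

We now bound the Lipschitz constant of $\rho^J(t)$. Estimate (17) implies
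$$|u_j(x)-u_j(y)|\le2^{d+1}C_0|x-y|\big(a_j(x)+a_j(y)\big).$$
So Grönwall's inequality gives a constant $c>0$ such that
$$|X_tx'-X_ty'|\ge c|x'-y'|\qquad\text{whenever }\phi(x')>0\text{ and }\phi(y')>0. \tag{23}$$

Let $x,y$ be any points with $\bar\rho^J(x)>\bar\rho^J(y)$. Let $a<b$ be the least and greatest elements of $\mathcal R\cap[\,|x-x_0|,|y-x_0|\,]$. The preimage under $X_t$ of the segment from $X_tx$ to $X_ty$ is a curve from $x$ to $y$. It therefore contains points $x'\in\partial B(x_0,a)$ and $y'\in\partial B(x_0,b)$. By (23),
$$|X_tx-X_ty|\ge|X_tx'-X_ty'|\ge c(b-a)\ge\frac{c\lambda}2\big(\bar\rho^J(x)-\bar\rho^J(y)\big).$$
Thus
$$\sup_{t\le T}\operatorname{Lip}\rho^J(t)\le\frac{2}{c\lambda}. \tag{24}$$

### Step 5: passage to the limit

In both cases $0\le\rho^J\le1$. The data are supported in a fixed compact subset of $B$, and their integrals are bounded below by a positive constant.

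For $\varphi\in C_c^\infty$, the derivative of $t\mapsto\int\rho^J(t)\varphi$ is bounded by $C_\varphi\|v(t)\|_{L^p}$. By the Arzelà–Ascoli theorem, along a subsequence $\rho^J(t)$ converges weakly-$*$ in $L^\infty$ to some $\rho(t)$ for every $t$, and $\rho$ is weakly-$*$ continuous in time.

Since $v^J\to v$ in $L^1_tL^p_x$, the limit is a bounded weak solution for $v$. By uniqueness it is the solution with datum $\bar\rho=\rho(0)$. This datum is non-zero and supported in $B$. The bounds (21) and (24) pass to the limit by lower semicontinuity. In particular, (b) is proved.

For (a), let $sq<\gamma$. The function $\rho(t)$ is bounded by $1$ and vanishes outside a set of measure $|B|$.

- If $s<1$, use (21) with a slightly larger $s$. This bounds the $W^{s,q}$ norm.
- If $s=1$, use (21) with some $\tilde q\in(q,\gamma)$. Since $\tilde q>1$, this bounds $\nabla\rho(t)$ in $L^{\tilde q}$. The gradient vanishes almost everywhere on $\{\rho(t)=0\}$, so Hölder's inequality bounds it in $L^q$.

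This proves (a). ∎
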